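\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newcommand{\F}{{\mathbb F}_p}
\newcommand{\rs}{\dotplus}

\title[Equality in the Alon--Nathanson--Ruzsa theorem]{The cases of equality in the Alon--Nathanson--Ruzsa theorem on restricted sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip 15pt

\begin{abstract}
We determine, for every prime $p$, all pairs $A,B\subset\F$ with $|A|>|B|$ for which the sums $a+b$ with $a\ne b$ take only $|A|+|B|-2<p$ values. If $|B|\ge 3$, $|A|\ge5$ and at least three residues are missed, then $A$ is an arithmetic progression containing $B$, except for one pair modulo $13$ and its affine images. This solves the inverse problem for the Alon--Nathanson--Ruzsa theorem and proves two conjectures of Li, Long and Liang.
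\end{abstract}

\maketitle

\section{Introduction}

For subsets $A,B$ of the prime field $\F$ let
$$A\rs B=\{a+b:\ a\in A,\ b\in B,\ a\neq b\}.$$
In 1994 Dias da Silva and Hamidoune \cite{DH} proved the Erd\H{o}s--Heilbronn conjecture $|A\rs A|\ge\min\{p,2|A|-3\}$. Soon afterwards this was seen to follow from a statement about two sets.

\begin{theorem}[Alon, Nathanson, Ruzsa \cite{ANR1,ANR2}]\label{thm:anr}
If $A,B\subset\F$ are nonempty and $|A|\ne|B|$, then $|A\rs B|\ge\min\{p,|A|+|B|-2\}$.
\end{theorem}

Vosper \cite{V} found the cases of equality in the Cauchy--Davenport theorem. The corresponding problem for restricted sums goes back to \cite{ANR2}. For a single set it was solved by K\'arolyi.

\begin{theorem}[K\'arolyi \cite{K}]\label{thm:kar}
Let $A\subset\F$ with $|A|\ge5$ and $p>2|A|-2$. If $|A\rs A|=2|A|-3$, then $A$ is an arithmetic progression.
\end{theorem}

For Theorem~\ref{thm:anr} the problem has stayed open. Write $k=|A|$ and $l=|B|$, and call $(A,B)$ {\em critical} if
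$$k>l\qquad\text{and}\qquad |A\rs B|=k+l-2<p.$$
Two pairs are {\em equivalent} if one is the image of the other under a map $x\mapsto ux+v$ with $u\ne0$. The {\em standard} pairs are those equivalent to $([0,k-1],[0,l-1])$.

Liu and Qian studied the problem under the assumption that one of the sets is already known to be a progression. They conjectured that every critical pair with $l\ge3$, $k\ge l+3$ and $k+l\le p$ is standard; see \cite[Theorem 1.2 and Conjecture 1.3]{LLL}. Li, Long and Liang \cite{LLL} recently found counterexamples with $k+l=p$ for all $p\ge11$, and the further counterexample
\begin{equation}\label{eq:13}
p=13,\qquad A=\{0,1,2,3,5,6,9\},\qquad B=\{0,2,5,6\}.
\end{equation}
They proposed the following corrections.

\begin{conj}[{\cite[Conjectures 4.1 and 4.5]{LLL}}]\label{conj}
Let $(A,B)$ be critical, with $l\ge3$, $k\ge l+3$ and $k+l\le p$.
\begin{itemize}
\item[(a)] If $k+2l\le p+1$, then $(A,B)$ is standard.
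\item[(b)] In all cases $|A+B|$ equals $k+l-1$ or $p$.
\end{itemize}
\end{conj}

They proved (a) when $|A+B|=k+l-1$, and checked it by computer for $p\le13$. We shall find all critical pairs, for all primes.

\begin{theorem}\label{thm:main}
Let $A,B\subset\F$ have sizes $k>l\ge3$, with $k+l\le p-1$. Then $(A,B)$ is critical if and only if it is equivalent to one of the following pairs:
\begin{itemize}
\item[(i)] $A=[0,k-1]$ and $B=[0,l-1]$;
\item[(ii)] $A=[0,k-1]$ and $B=A\setminus\{a\}$ for some $a\in A$;
\item[(iii)] $A=[0,k-1]$ and $B=A\setminus\{0,2\}$;
\item[(iv)] $A=\{0,1,u,u+1\}$ has four elements and $B$ consists of three of them;
\item[(v)] the pair \eqref{eq:13}.
\end{itemize}
\end{theorem}

The remaining critical pairs, those with $l\le2$ or $k+l\ge p$, have an elementary description which is given at the end of the paper. Conjecture~\ref{conj} follows at once from Theorem~\ref{thm:main}. Indeed the pair \eqref{eq:13} has $k+2l=p+2$ and $A+B=\F$, and for $k+l=p$ part (b) is the Cauchy--Davenport theorem.

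That the pairs (i)--(v) are critical is a direct verification, so only the converse needs proof. For $k\ge l+3$ we put the set $A$ aside and work with $B$ and the set $C$ of negatives of the missing sums. To these we attach two power series $G$ and $H$, and criticality becomes a system of bilinear differential equations. The terms of weight at most six in this system force a Riccati equation on the first terms of $G'/G$, unless $p=13$. A linear argument then carries this information to the whole of $A$ and $B$. The plan of recovering the sets from their symmetric functions, one degree at a time, is that of K\'arolyi \cite{K}. The weights $1/f_X'(x)$ used below are those of the coefficient formula for the Combinatorial Nullstellensatz \cite{KP,La}.

Section 2 introduces the series and gives the linear argument. Section 3 deals with the case $k-l\le2$, and Section 4 with the case $k-l\ge3$.

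\section{Series}

From now on $(A,B)$ is a critical pair with $l\ge3$ and $k+l\le p-1$. Put
$$S=A\rs B,\qquad C=\F\setminus(-S),\qquad U=\F\setminus(-A),\qquad m=|C|\ge3,$$
$$K=k-1,\quad L=l-1,\quad M=m-1,\quad \delta=k-l,\quad n=2L+M.$$
We have $p\ge11$ and
$$K+L+M=p-1,\qquad |S|=K+L,\qquad |U|=L+M,\qquad n=p-1-\delta.$$
Since $p$ is odd, $m+\delta$ is odd. Every solution of $a+b+c=0$ in $A\times B\times C$ has $a=b$. Hence
\begin{equation}\label{eq:BC}
b+c\in U\quad\text{whenever } b\in B,\ c\in C,\ 2b+c\ne0 .
\end{equation}

We measure the precision of identities between Laurent series in $t$ as follows. Each expression has a nominal order, computed by the rules that orders add in a product, subtract in a quotient, drop by one under differentiation, and that a sum has the least order of its terms. In an expression of nominal order $\nu$, the term in $t^{\nu+w}$ has {\em weight} $w$. Agreement up to weight $w$ is preserved by sums, products and derivatives, and by division by a series whose term of weight $0$ is nonzero. We write $\partial=d/dt$ and $(r)_i=r(r-1)\cdots(r-i+1)$.

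Let $E(t)=\sum_{j<p}t^j/j!$, so that $E(at)E(bt)=E((a+b)t)+O(t^p)$. For $X\subset\F$ let $V_X$ be the span of the $E(xt)$, $x\in X$. By Vandermonde's determinant,
\begin{equation}\label{eq:vdm}
\text{an element of $V_X$ which is $O(t^{|X|})$ is zero.}
\end{equation}
Let $X$ be a multiset of $r+1\le p$ elements of $\overline{\F}$. Let $f_X$ be the monic polynomial with roots $X$, and let $h_j(X)$ and $e_j(X)$ be the complete and elementary symmetric functions of $X$. Define
$$\Phi_X(t)=\sum_{j=0}^{p-1-r}\frac{r!\,h_j(X)}{(r+j)!}\,t^{r+j}=t^r+\cdots .$$
If $X$ is a set, the partial fraction expansion of $1/f_X$ gives
\begin{equation}\label{eq:pf}
\Phi_X(t)=r!\sum_{x\in X}\frac{E(xt)}{f_X'(x)} .
\end{equation}
We shall use four simple facts. Put $\varphi_d=(E(dt)-1)/d$ and $\varphi_0=t$.

\begin{itemize}
\item[(F1)] If $2|X|\le p$, the terms of $\Phi_X$ up to weight $|X|$ determine $X$.
\item[(F2)] If the union of the multisets $X,Y$ is $\{a+id: 0\le i<p\}$, then $h_j(X)=e_j(-Y)$ for $j<p-1$. Indeed $\prod_i(1-(a+id)z)=1+O(z^{p-1})$.
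\item[(F3)] If $X=\{a+id:0\le i\le r\}$, then $\Phi_X=E(at)\varphi_d^{\,r}+O(t^p)$. For $d\ne0$ this follows from \eqref{eq:pf} and the binomial theorem, and both sides are polynomial in $d$.
\item[(F4)] If $u=1/t+\cdots$ satisfies $u'=du-u^2$ up to weight $w\le p-2$, then $u=\varphi_d'/\varphi_d$ up to weight $w$. Indeed $\varphi_d'/\varphi_d$ is a solution to this precision, and a first discrepancy $\gamma t^{j-1}$ would satisfy $(j+1)\gamma=0$.
\end{itemize}

We set
$$F=\Phi_A,\qquad G=\Phi_B,\qquad H=\Phi_C,$$
and we use the two brackets
$$W(f,g)=fg'-f'g,\qquad [f,g]=2f'g+fg'.$$
Call a pair of power series $G^*=t^L+\cdots$, $H^*=t^M+\cdots$ {\em admissible} if, for each $s\ge1$, every linear combination of the $[G^{*(i)},H^{*(j)}]$ with $i+j\le s$ that vanishes up to weight $s$ vanishes up to weight $k$. Here the nominal order is $L+M-1-s$. For instance $(t^L,t^M)$ is admissible.

\begin{lemma}\label{lem:rel}
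{\rm (a)} The pair $(G,H)$ is admissible. More generally, suppose that \eqref{eq:BC} holds with $B,U$ replaced by sets $B^*,U^*$, where $|U^*|=L+M$. Then $(G^*,H)$ is admissible for every $G^*=t^L+\cdots$ in $V_{B^*}$.

{\rm (b)} For $s\ge1$, a linear combination of the $W(F^{(i)},G^{(j)})$ with $i+j\le s$ that vanishes up to weight $s$ vanishes up to weight $m+1$.
\end{lemma}

\begin{proof}
Write $G^*=\sum g_bE(bt)$ and $H=\sum h_cE(ct)$. The $i$-th derivative of $G^*$ is $\sum g_bb^iE(bt)+O(t^{p-i})$, and likewise for $H$. As both series have order at least two, we get for $i+j\le s$
$$[G^{*(i)},H^{(j)}]=\sum_{b,c}g_bh_c\,b^ic^j(2b+c)E((b+c)t)+O(t^{p-s+1}).$$
The sum belongs to $V_{U^*}$. By \eqref{eq:vdm}, a combination which is $O(t^{L+M})$ is therefore $O(t^{p-s+1})$. Since $p-L-M=k$, this proves (a). The proof of (b) is the same, with $b-a$ in place of $2b+c$ and $S$ in place of $U^*$.
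\end{proof}

\begin{lemma}\label{lem:det}
The terms of $G$ and $H$ up to weight $k$ determine $A$ and $B$.
\end{lemma}

\begin{proof}
For $B$ this is (F1). The series $[G,H]=nt^{L+M-1}+\cdots$ is congruent modulo $t^p$ to an element of $V_U$, which must be $n\Phi_U$ by \eqref{eq:vdm}. By (F2) its terms up to weight $k$ give $e_1(A),\ldots,e_k(A)$.
\end{proof}

The next lemma reduces the problem to the first few weights.

\begin{lemma}\label{lem:rigid}
Let $(G^*,H^*)$ be admissible. Suppose that either
\begin{itemize}
\item[(a)] $H^*=H$, and $G^*=G$ up to weight $3$; or
\item[(b)] $m\ge6$, and $(G^*,H^*)=(G,H)$ up to weight $5$.
\end{itemize}
Then $(G^*,H^*)=(G,H)$ up to weight $k$.
\end{lemma}

\begin{proof}
Otherwise let $w\le k$ be the first weight at which the pairs differ, say
$$G-G^*=\gamma t^{L+w}+\cdots,\qquad H-H^*=\eta t^{M+w}+\cdots,\qquad(\gamma,\eta)\neq(0,0).$$
For $i\le L$ and $j\le M$ put $\gamma_i=\gamma(L+w)_i/(L)_i$ and $\eta_j=\eta(M+w)_j/(M)_j$. The factors multiplying $\gamma$ and $\eta$ are nonzero, because $L+k<p$ and $M+k<p$. When $N=n-2i-j$ is positive, the series
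$$T_{ij}=\frac{[G^{(i)},H^{(j)}]}{(L)_i(M)_jN}$$
has leading term $t^{L+M-1-i-j}$. It agrees with its starred version below weight $w$, and in weight $w$ the coefficients differ by
\begin{equation}\label{eq:diff}
\frac{\gamma_i(N+2w)+\eta_j(N+w)}{N}.
\end{equation}

Let $i<L$, $j<M$ and $s=i+j+1<w$. From $T_{i+1,j}-T_{i,j+1}$ subtract a combination of series $T_{i'j'}$, one for each value of $i'+j'<s$, so that the result vanishes up to weight $s$. Since $s<w$, the same coefficients serve for the starred pair. By admissibility both results vanish in weight $w$. Hence \eqref{eq:diff} takes the same value at $(i+1,j)$ and at $(i,j+1)$. After clearing denominators and dividing by $w$, this reads
\begin{equation}\label{eq:lin}
\frac{\gamma_i}{L-i}\,R_i(N)=\frac{\eta_j}{M-j}\,\tilde R_i(N),\qquad N=n-2i-j,
\end{equation}
where
\begin{align*}
R_i(N)&=2(L-i)+(N-1)(N+2w-2),\\
\tilde R_i(N)&=2(L-i)-N+(N-2)(N+w-1).
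\end{align*}

In case (a) we have $\eta=0$, $\gamma\ne0$ and $w\ge4$, so that $R_i(n-2i-j)=0$ for $i,j\in\{0,1\}$. As $R_i(N)-R_i(N-1)=2(N+w-2)$, both $n+w-2$ and $n+w-4$ vanish in $\F$. This is impossible.

In case (b) we have $w\ge6$ and $M\ge5$, so we may use \eqref{eq:lin} for $i=0$ and $0\le j\le4$. Two consecutive equations have the nonzero common solution $(\gamma,\eta)$. Therefore the polynomial
$$D(N)=(N-2L+w)R_0(N)\tilde R_0(N-1)-(N-2L-1)\tilde R_0(N)R_0(N-1)$$
vanishes at $N=n,n-1,n-2,n-3$. Expansion gives
$$D(N)=(w+1)(N-1)(N+w-2)\big((N-3)(N+2w-4)+6(L-1)\big).$$
So $D$ has degree four and a fifth root $N=1$, a contradiction.
\end{proof}

\section{The case $k-l\le2$}

In this section $\delta\in\{1,2\}$. We first show that $B$ behaves like a subset of $A$ up to a certain weight. For a polynomial $r$ and a set $X$ of size $k$, put
$$\Phi_{X,r}=K!\sum_{x\in X}\frac{r(x)E(xt)}{f_X'(x)}=r(\partial)\Phi_X+O(t^{p-\deg r}).$$

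\begin{lemma}\label{lem:contain}
There is a monic $r\in\F[z]$ of degree $\delta$ such that $G$ is proportional to $r(\partial)F$ up to weight $m+1$. If $m\ge l$, then $B\subset A$.
\end{lemma}

\begin{proof}
For $i<\delta$ the order of $W(F^{(i)},G)$ is exactly $K+L-1-i$, whereas $W(F^{(\delta)},G)=O(t^{K+L-\delta})$. So we can choose $r$ with $W(\Phi_{A,r},G)=O(t^{K+L})$. Modulo $t^p$ this Wronskian lies in $V_S$, hence it is $O(t^p)$. Dividing by $G^2$ and integrating, we obtain
$$\Phi_{A,r}=(K)_\delta\,G+O(t^{p-L+1}).$$
This gives the first claim, since $p-2L=m+\delta$ and $p-\delta-L\ge m+2$. In terms of expansions at infinity it says that $r/f_A-1/f_B=O(z^{-k-m-1})$. Thus $rf_B-f_A$ has degree at most $l-m-1$, and is zero if $m\ge l$.
\end{proof}

\begin{lemma}\label{lem:mlarge}
If $m\ge l$, then $(A,B)$ is of type {\rm (i), (ii), (iii)} or {\rm (iv)}.
\end{lemma}

\begin{proof}
We have $B\subset A$ and $p\ge2k-1$. If $\delta=1$, then $A\rs A=A\rs B$ has $2k-3$ elements. For $k=4$ this gives (iv), and for $k\ge5$ Theorem~\ref{thm:kar} gives (ii).

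If $\delta=2$, let $A\setminus B=\{a,a'\}$. Then $A\rs A=S\cup\{a+a'\}$ and $|S|=2k-4$. By the Dias da Silva--Hamidoune theorem $a+a'\notin S$, and by Theorem~\ref{thm:kar} we may take $A=[0,K]$. The only pairs of distinct elements of $A$ whose sum is not that of another such pair are $\{0,1\}$, $\{0,2\}$ and their mirror images. This gives (i) or (iii).
\end{proof}

For the rest of the section let $m<l$. Since $m+\delta$ is odd, we then have $K\ge5$. Put $\Omega=W(F,F')$ and $J=W(F,G)$, and for $\delta=2$ write $r(z)=z^2-r_1z+r_2$. By Lemma~\ref{lem:contain}, up to weight $m+1$,
\begin{equation}\label{eq:J}
J\text{ is proportional to }\Omega\text{ if }\delta=1,\text{ and to }\Omega'-r_1\Omega\text{ if }\delta=2 .
\end{equation}
The order of $J$ is exactly $K+L-1\ge7$. So Lemma~\ref{lem:rel}(b) shows that, up to weight $m+1$,
\begin{equation}\label{eq:span}
W(F^{(i)},G^{(j)})\in\langle J,J',\ldots,J^{(i+j)}\rangle\qquad(i+j\le5).
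\end{equation}

\begin{lemma}\label{lem:F}
There is an arithmetic progression $A^*\subset\F$ of size $k$ such that $F=\Phi_{A^*}$ up to weight $m+1$. Moreover $S=A^*\rs A^*$ if $\delta=1$, and $S=(A^*\rs A^*)\setminus\{r_1\}$ if $\delta=2$.
\end{lemma}

\begin{proof}
We first work up to weight $m+1$. Dividing $z^i$ and $z^j$ by $r$, we express $W(F^{(i)},F^{(j)})$ through $\Omega$ and the $W(F^{(i')},G^{(j')})$ with $i'+j'\le i+j-\delta$. By \eqref{eq:J} and \eqref{eq:span}, for $i+j\le5$ it lies in $\langle\Omega,\ldots,\Omega^{(i+j-1)}\rangle$. The series $W(F,F^{(h)})$, $1\le h\le i+j$, have exact orders $2K-1-h$, so they form a triangular basis of this space.

Let $x=F'/F=K/t+\cdots$ and $q_j=F^{(j)}/F$. We regard these as Laurent series in $1/x$ and denote $d/dx$ by a dot. Then $q_1=x$, and $q_j$ has degree exactly $j$ for $j\le5$. We have just shown that $q_i\dot q_j-\dot q_iq_j\in\langle\dot q_1,\ldots,\dot q_{i+j}\rangle$. Differentiating,
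$$q_i\ddot q_j-\ddot q_iq_j\in\langle\ddot q_2,\ldots,\ddot q_{i+j}\rangle\qquad(i+j\le5).$$
The case $i=1$ shows that, for $2\le h\le5$, the space $\langle\ddot q_2,\ldots,\ddot q_h\rangle$ consists of the products of $\ddot q_2$ by polynomials in $x$ of degree at most $h-2$. Choose $q\in\langle q_2,q_3\rangle$ with $\ddot q=x\ddot q_2$. The case $(i,j)=(2,3)$ now says that $xq_2-q$ is a cubic polynomial. Its second derivative is $2\dot q_2$. Hence $q_2$, and with it $x'=q_2-x^2$, is a quadratic polynomial in $x$.

So there are $a,d\in\overline{\F}$ such that $x=Ku+a$ and $u'=du-u^2$. By (F3) and (F4), $F=\Phi_{A^*}$ up to weight $m+1$, where $A^*$ is the multiset $\{a+id:0\le i\le K\}$. To the same precision
$$\Omega=KF^2u'=-KE((2a+d)t)\varphi_d^{\,2K-2}.$$
Let $C^*$ be the multiset $\{-2a-id:2K\le i\le p\}$, of size $m+1-\delta\ge2$. By (F2) and (F3), the last expression is proportional modulo $t^p$ to
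$$\sum_j e_j(C^*)\,\frac{t^{2K-2+j}}{(2K-2+j)!}.$$
On the other hand, by \eqref{eq:vdm} and (F2), $J$ is proportional modulo $t^p$ to $\sum_{j\le m} e_j(C)t^{K+L+j}/(K+L+j)!$. Comparing the two through \eqref{eq:J}, we find $C=C^*$ if $\delta=1$, and $C=C^*\cup\{-r_1\}$ if $\delta=2$. As $C$ consists of distinct elements of $\F$, we get $a,d\in\F$ and $d\ne0$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:msmall}
If $m<l$, then $(A,B)$ is of type {\rm (i), (ii)} or {\rm (iii)}.
\end{lemma}

\begin{proof}
We may take $A^*=[0,K]$. Let $\delta=1$ and put $G^*=\Phi_{A^*,r}/K$. By Lemma~\ref{lem:rel}(a), applied with $B^*=A^*$ and $U^*=\F\setminus(-A^*)$, the pair $(G^*,H)$ is admissible. By Lemmas~\ref{lem:contain}, \ref{lem:F} and \ref{lem:rigid}(a), $G^*=G$ up to weight $k$. This means that $r/f_{A^*}-1/f_B=O(z^{-k-l-1})$, so $f_{A^*}=rf_B$. Thus $(A^*,B)$ is a critical pair of type (ii) with the same series $G,H$ as $(A,B)$. Lemma~\ref{lem:det} gives $A=A^*$.

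Let $\delta=2$ and $i\in\{1,2\}$. Multiplication by $z$ on $\F[z]/(r)$ has determinant $r_2$. Hence $W(F^{(i)},F^{(i+1)})-r_2^i\Omega$ is a combination of the $W(F^{(i')},G^{(j')})$ with $i'+j'\le2i-1$. By \eqref{eq:J} and \eqref{eq:span} there is a polynomial $P_i$ of degree at most $2i$ such that, up to weight $m+1\ge4$,
\begin{equation}\label{eq:P}
W(F^{(i)},F^{(i+1)})=P_i(\partial)\Omega,\qquad P_i(r_1)=r_2^i .
\end{equation}
The terms of weight $0$ show that the coefficient of $z^{2i}$ in $P_i$ is
$$\frac{K}{2(2K-3)}\quad(i=1),\qquad\frac{K(K-1)}{4(2K-3)(2K-5)}\quad(i=2).$$
So $P_2-P_1^2$ has degree four, with leading coefficient $3K/\big(4(2K-3)^2(2K-5)\big)$, and $r_1$ is one of its roots.

Now replace $F$ by $\Phi_{A^*}$ in \eqref{eq:P}, expand $P_i(\partial)\Omega$ into Wronskians, and use \eqref{eq:pf}. We obtain
$$\sum_{\{a,a'\}\subset A^*}\frac{(a-a')^2}{f'_{A^*}(a)f'_{A^*}(a')}\big((aa')^i-P_i(a+a')\big)E((a+a')t)=O(t^{2K-1}).$$
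Since $|A^*\rs A^*|=2K-1$, this sum is zero. Therefore $P_i(a+a')=(aa')^i$ for the pairs $\{0,1\}$, $\{0,2\}$ and their mirror images. The four sums $a+a'$ are then all the roots of $P_2-P_1^2$. So for one of these pairs $r_1=a+a'$ and $r_2=P_1(r_1)=aa'$.

Put $B^*=A^*\setminus\{a,a'\}$. The pair $(A^*,B^*)$ is critical, of type (i) or (iii), and $A^*\rs B^*=S$. Moreover $\Phi_{B^*}$ is proportional to $\Phi_{A^*,r}$, so it agrees with $G$ up to weight $4$. Lemmas~\ref{lem:rigid}(a) and \ref{lem:det} give $(A,B)=(A^*,B^*)$.
\end{proof}

\section{The general case}

\subsection{Overview}
We now assume $\delta\ge3$. Then $k\ge6$ and $6\le n\le p-4$. In particular
$$n-5,\ n-4,\ \ldots,\ n+3\quad\text{are nonzero in }\F,$$
and $n+4=0$ only when $\delta=3$. We use this, and $p\ge11$, without further mention.

For a standard pair $G'/G$ satisfies a Riccati equation. We take it as a new variable and measure the failure of that equation by a series $\varepsilon$. Subsection~\ref{sub:eq} derives three equations for $\varepsilon$. Subsection~\ref{sub:solve} shows that they force $\varepsilon$ to vanish up to weight $5$, unless $p=13$. Subsection~\ref{sub:end} concludes. Until then, {\em all identities between series are meant up to weight $6$}.

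\subsection{Three equations}\label{sub:eq}
Put
$$\xi=G'/G,\qquad\omega=2\xi+H'/H,\qquad x=\xi/L+c=1/t+\cdots,$$
where the constant $c$ will be fixed shortly. We regard all series as Laurent series in $1/x$. A prime is still $d/dt$, and a dot is $d/dx$. Define also
$$\tau=-\frac{2(L-1)}{(n-2)(n-3)}\ne0,\qquad\sigma=3(n-2)\tau,\qquad\kappa=\frac M{n-2}=1+(n-3)\tau,$$
$$\alpha_j=\frac{(M-j)(n-j-1)}{n-j-2}\qquad(0\le j\le3).$$

\begin{lemma}\label{lem:z}
There are series $z_j=\frac{n-j-1}{n-1}x^j+\cdots$, $0\le j\le\min\{M,4\}$, with $Hz_j\in\langle H,\ldots,H^{(j)}\rangle$, such that
\begin{equation}\label{eq:rec}
z_{j+1}'+\omega z_{j+1}=x(z_j'+\omega z_j)+2x'z_j .
\end{equation}
If $\rho=z_1-x$, then for $j\ge1$
\begin{equation}\label{eq:z}
z_j=x^j+jx^{j-1}\rho+(j-1)\theta x^{j-6},
\end{equation}
where $\theta$ is a constant, equal to zero unless $\delta=3$.
\end{lemma}

\begin{proof}
Let $z_0=1$. For $i\le M$ the order of $[G,H^{(i)}]$ is exactly $L+M-1-i$. Given $z_j$, we can therefore choose $z_{j+1}$ so that $[G,Hz_{j+1}]-[xG,Hz_j]$ vanishes up to weight $j+1$. As $xG\in\langle G,G'\rangle$, it then vanishes up to weight $k\ge6$, by admissibility. Division by $GH$ gives \eqref{eq:rec}, from which the leading coefficients are read off.

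It follows from \eqref{eq:rec} that $\Theta_j=z_{j+2}-2xz_{j+1}+x^2z_j$ satisfies $\Theta_j'+\omega\Theta_j=0$. Suppose that its first nonzero term has weight at most $6$, so that it is a multiple of $t^e$ with $-4\le e\le4-j$. Then $e+n=0$ in $\F$. This forces $\delta=3$, $j=0$ and $e=4$. So $\Theta_0=\theta x^{-4}$ and $\Theta_j=0$ for $j>0$, which gives \eqref{eq:z}.
\end{proof}

A change of $c$ adds the same constant to $x$ and to $z_1$, and leaves $\rho$ unchanged. We choose $c$ so that
$$\rho=-\frac{x+\varepsilon}{n-1},\qquad\varepsilon=\varepsilon_1x^{-1}+\varepsilon_2x^{-2}+\cdots .$$
The coefficient $\varepsilon_j$ has weight $j+1$. Put
$$\beta=\alpha_1+2(n-1)(L+\alpha_2-\alpha_1),\qquad\tilde\beta=2L-2-3(\alpha_1-2\alpha_2+\alpha_3).$$

\begin{lemma}\label{lem:eq}
There are constants $g,\mu\in\F$ and polynomials $Q_2,Q_3$ in $x$, of degrees at most $3$ and $4$, with the following properties, where $y=x+g$. We have
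\begin{equation}\label{eq:ode}
\omega=ny-\kappa\varepsilon,\qquad 2x'=-2xy+\mu-(y+\tau x)\varepsilon+\alpha_1\theta x^{-4},
\end{equation}
\begin{equation}
n\mu+y(n\varepsilon-2x\dot\varepsilon)-(2+\sigma)x\varepsilon+\big(\mu-(y+\tau x)\varepsilon\big)\dot\varepsilon-2\kappa\varepsilon^2+n\alpha_1\theta x^{-4}=0,\tag{I}
\end{equation}
\begin{equation}
(n-1)Q_2=(x+\varepsilon)\big(\dot Q_2+2\tau x^2+\mu+(y+\tau x)\varepsilon\big)-\beta\theta x^{-3},\tag{II}
\end{equation}
and, if $m\ge4$,
\begin{equation}
(n-1)Q_3=(x+\varepsilon)(\dot Q_3+3Q_2)+(n-1)\tilde\beta\theta x^{-2}.\tag{III}
\end{equation}
\end{lemma}

\begin{proof}
For $j\le\min\{M,3\}$ let $d_j=(Hz_j)'/H$. This is $\alpha_jz_{j+1}$ plus a combination of $z_0,\ldots,z_j$. For $j<M$ this is clear from the leading terms. For $j=M$, where $\alpha_j=0$, it follows from $f_C(\partial)H=O(t^{p-m})$. By \eqref{eq:z} there are polynomials $D_j$ in $x$ of degree at most $j+1$ with
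$$d_j=D_j+\dot D_j\rho+j\alpha_j\theta x^{j-5}.$$
For a sequence $(s_j)$ write $(\Delta s)_j=s_{j+1}-xs_j$, and put $Q_j=(\Delta^jD)_0$. By the binomial theorem $(\Delta^j\dot D)_0=\dot Q_j+jQ_{j-1}$. Equation \eqref{eq:rec} can be written $\Delta d=2x'z-2\xi\Delta z$. Also $(\Delta z)_0=\rho$, $(\Delta^2z)_0=\theta x^{-4}$ and $(\Delta^3z)_0=-\theta x^{-3}$. Computing $(\Delta^jd)_0$ in two ways, we get
\begin{align}
\omega-2\xi&=Q_0+\dot Q_0\rho,\label{eq:0}\\
2x'-2\xi\rho&=Q_1+(\dot Q_1+Q_0)\rho+\alpha_1\theta x^{-4},\label{eq:1}\\
2x'\rho&=Q_2+(\dot Q_2+2Q_1)\rho+2(L+\alpha_2-\alpha_1)\theta x^{-3},\label{eq:2}\\
\tilde\beta\theta x^{-2}&=Q_3+(\dot Q_3+3Q_2)\rho\qquad(\text{if }M\ge3).\label{eq:3}
\end{align}
The last equation is (III).

Since $\dot Q_0=\alpha_0=(n-1)\kappa$, equation \eqref{eq:0} gives $\omega=nx+\omega_0-\kappa\varepsilon$ and $2\xi+Q_0=(n+\kappa)x+\omega_0$ for some constant $\omega_0$. Define $\lambda$ and $g$ by
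$$(n-1)(\lambda x+g)=\dot Q_1+Q_0+2\xi .$$
As $x'=-x^2+\cdots$, equation \eqref{eq:1} takes the form
$$2x'=-2x^2+\mu_1x+\mu-(\lambda x+g)\varepsilon+\alpha_1\theta x^{-4},$$
where $Q_1=(\lambda-2)x^2+(\mu_1+g)x+\mu$. Substituting $Q_1$ in the definition of $\lambda$ and $g$, we find $\lambda=1+\tau$ and $\omega_0=(n-2)g-\mu_1$.

The case $j=0$ of \eqref{eq:rec} is $\rho'+\omega\rho=x'$, that is,
\begin{equation}\label{eq:rho}
2x'(n+\dot\varepsilon)+2\omega(x+\varepsilon)=0 .
\end{equation}
The coefficient of $x$ here is $n\mu_1+2\omega_0$. Hence $\mu_1=-2g$ and $\omega_0=ng$, which proves \eqref{eq:ode}. Finally, substituting \eqref{eq:ode} in \eqref{eq:rho} and in \eqref{eq:2} gives (I) and (II).
\end{proof}

\subsection{The first coefficients}\label{sub:solve}
We now compare coefficients. Write $v_j=\varepsilon_j+g\varepsilon_{j-1}$. The coefficients of $x^0$ and $x^{-1}$ in (I) give
\begin{equation}\label{eq:I3}
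\mu=(\sigma/n-1)\varepsilon_1,\qquad(n+2)v_2=\sigma\varepsilon_2 .
\end{equation}
With these, the polynomial parts of (II) and (III) give
\begin{align*}
Q_2&=\frac{2\tau}{n-4}\Big(x^3+\frac{3(n-2)}n\varepsilon_1x+\frac{3(n-2)}{n+2}\varepsilon_2\Big),\\
\dot Q_3+3Q_2&=\frac{6(n-1)\tau}{(n-4)(n-5)}\big(x^3+\nu_1\varepsilon_1x+\nu_2\varepsilon_2\big),
\end{align*}
where
$$\nu_1=\frac{3n-10}n,\qquad\nu_2=\frac{(3n-8)(n-4)}{n^2-4}.$$
The terms of weights $4$ and $5$ in the three equations are then
\begin{align}
(n+4)v_3-\sigma\varepsilon_3&=\tfrac{2\tau}n(n-3)(n+1)\varepsilon_1^2,\tag{I$_4$}\\
(n-4)v_3+\sigma\varepsilon_3&=-\tfrac{4\tau}n(n-1)(n-3)\varepsilon_1^2,\tag{II$_4$}\\
(n+6)v_4+\varepsilon_1v_2-\sigma\varepsilon_4&=\tfrac\tau n(4n^2-9n-12)\varepsilon_1\varepsilon_2,\tag{I$_5$}\\
(n-4)(v_4+\varepsilon_1v_2)+\sigma\varepsilon_4&=-\tfrac\tau n(5n^2-20n+12)\varepsilon_1\varepsilon_2,\tag{II$_5$}\\
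\varepsilon_4&=-(\nu_1+\nu_2)\varepsilon_1\varepsilon_2.\tag{III$_5$}
\end{align}
We need the terms of weight $6$ only when $g=0$. In that case they are
\begin{gather}
(n+8-\sigma)\varepsilon_5+\Big(3-\frac{3\sigma}n-4(n-4)\tau\Big)\varepsilon_1\varepsilon_3-2(n-4)\tau\varepsilon_2^2=-n\alpha_1\theta,\tag{I$_6$}\\
\Big(1+\frac\sigma{n-4}\Big)\varepsilon_5+\Big(1+\tau\,\frac{5n^2-20n+12}{n(n-4)}\Big)\varepsilon_1\varepsilon_3+(1+\tau)\varepsilon_2^2=\beta\theta,\tag{II$_6$}\\
\varepsilon_5+\nu_1\varepsilon_1\varepsilon_3+\nu_2\varepsilon_2^2=-\frac{(n-4)(n-5)}{6\tau}\tilde\beta\theta.\tag{III$_6$}
\end{gather}
Recall that (III$_5$) and (III$_6$) are available only for $m\ge4$. Adding (I$_4$) to (II$_4$), and (I$_5$) to (II$_5$), we solve these four equations:
\begin{align}
v_3&=-\frac{\tau(n-3)^2}{n^2}\varepsilon_1^2,&
\varepsilon_3&=-\frac{(n-3)(n^2+n-4)}{n^2(n-2)}\varepsilon_1^2,\label{eq:e3}\\
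v_4&=-\frac{2\tau(n-3)(n-4)}{n(n+2)}\varepsilon_1\varepsilon_2,&
\varepsilon_4&=-\frac{2(n^3-n^2-14n+20)}{n(n^2-4)}\varepsilon_1\varepsilon_2.\label{eq:e4}
\end{align}
If $g=0$, then $v_3=\varepsilon_3$. Hence
\begin{equation}\label{eq:g0}
g=0,\ \varepsilon_1\ne0\quad\Longrightarrow\quad n^2+n-4=\tau(n-2)(n-3)=-2(L-1).
\end{equation}
Note also that $2(L-1)=n-4$ when $m=3$.

\begin{lemma}\label{lem:e1e2}
We have $\varepsilon_1\varepsilon_2=0$.
\end{lemma}

\begin{proof}
If $m\ge4$, the two values of $\varepsilon_4$ in (III$_5$) and \eqref{eq:e4} differ by
$$\frac{4(n-3)(n-4)}{n^2-4}\,\varepsilon_1\varepsilon_2,$$
and we are done. Let $m=3$ and suppose that $\varepsilon_1\varepsilon_2\neq0$. Both $\varepsilon_3(v_2-\varepsilon_2)$ and $\varepsilon_1(v_4-\varepsilon_4)$ equal $g\varepsilon_1\varepsilon_3$. By \eqref{eq:I3}, \eqref{eq:e3} and \eqref{eq:e4}, their difference is
$$\frac{(n-1)\varepsilon_1^2\varepsilon_2}{n^2(n^2-4)}\Big(2(L-1)(n+12)-(n-4)(n^2+3n-6)\Big).$$
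As $2(L-1)=n-4$, we get $n^2+2n-18=0$. But $(n-3)(n+2-\sigma)$ also equals $n^2+2n-18$. So $\sigma=n+2$, and \eqref{eq:I3} gives $g=0$. Now \eqref{eq:g0} reads $n^2+2n-8=0$. Hence $p$ divides $10$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:e1}
We have $\varepsilon_1=0$.
\end{lemma}

\begin{proof}
Suppose not. Then $\varepsilon_2=0$, so $g=0$ by \eqref{eq:I3}, and \eqref{eq:g0} applies. If $n=-4$ it gives $L+3=0$, which is impossible since $0<2L<p-4$. If $m=3$ it gives $(n+4)(n-2)=0$, which is therefore impossible as well. So $\theta=0$ and $m\ge4$. Moreover $\varepsilon_3=v_3\ne0$.

By (III$_6$) we have $\varepsilon_5=-\nu_1\varepsilon_1\varepsilon_3$. Substituting in (II$_6$) and (I$_6$) and dividing by $\varepsilon_1\varepsilon_3$, we obtain
$$2\tau(n-3)=5-n,\qquad 3n^2+11n-80=\tau(n-3)(5n-26).$$
These imply $11n^2-29n-30=0$. The first of them, together with \eqref{eq:g0}, gives $(n-1)(3n-2)=0$. So $n=2/3$, and then $11n^2-29n-30=-400/9\ne0$, a contradiction.
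\end{proof}

\begin{lemma}\label{lem:e2}
If $\varepsilon_2\ne0$, then $g=0$, $p=13$ and $l=m=4$.
\end{lemma}

\begin{proof}
Since $\varepsilon_1=0$, equations \eqref{eq:I3} and \eqref{eq:e3} give $\sigma=n+2$ and $g\varepsilon_2=v_3-\varepsilon_3=0$. Thus
$$g=0,\qquad\tau=\frac{n+2}{3(n-2)},\qquad 6(L-1)=-(n+2)(n-3).$$

Suppose first that $\delta\ge4$, so that $\theta=0$. Equations (I$_6$) and (II$_6$) become
$$\varepsilon_5=\frac{(n-4)(n+2)}{9(n-2)}\varepsilon_2^2,\qquad\varepsilon_5=-\frac{2(n-4)}{3(n-2)}\varepsilon_2^2 .$$
Hence $n=-8$. If $m=3$, then $6(L-1)$ equals both $-36$ and $-66$, which is impossible. If $m\ge4$, comparing the second value of $\varepsilon_5$ with (III$_6$) gives $7(n-4)=0$, which is impossible too.

So $\delta=3$, and $m\ge4$ because $m$ is even. In $\F$ we now have
$$n=-4,\quad\sigma=-2,\quad\tau=\tfrac19,\quad L=M=-\tfrac43,$$
$$\alpha_1=-2,\quad\alpha_2=-\tfrac{35}{12},\quad\alpha_3=-\tfrac{104}{27},\quad\beta=\tfrac{41}2,\quad\tilde\beta=-\tfrac{83}{18}.$$
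The three equations of weight $6$ read
$$\begin{pmatrix}27&8&36\\45&40&-738\\3&40&-1494\end{pmatrix}
\begin{pmatrix}\varepsilon_5\\ \varepsilon_2^2\\ \theta\end{pmatrix}=0 .$$
The determinant is $-235872=-2^5\cdot3^4\cdot7\cdot13$. Therefore $p=13$ and $L=M=3$.
\end{proof}

\subsection{Structure of $A$ and $B$}\label{sub:end}
By Lemma~\ref{lem:e1} and equations \eqref{eq:I3}, \eqref{eq:e3} and \eqref{eq:e4}, we have $\mu=\varepsilon_1=\varepsilon_3=\varepsilon_4=0$. Write $G'/G=Ly+b_0$. Subtracting $b_0$ from the elements of $A$ and $B$ multiplies $G$ by $E(-b_0t)$ and $H$ by $E(2b_0t)$, modulo $t^p$. After this translation \eqref{eq:ode} gives, up to weight $5$,
\begin{equation}\label{eq:final}
\frac{G'}G=Ly,\qquad\frac{H'}H=My-\kappa\varepsilon_2x^{-2},\qquad y'=gy-y^2-\tfrac12(y+\tau x)\varepsilon_2x^{-2}.
\end{equation}

\begin{lemma}\label{lem:std}
If $\varepsilon_2=0$, then $(A,B)$ is standard.
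\end{lemma}

\begin{proof}
Let $A^*,B^*,C^*$ be the multisets formed by the first $k$, $l$ and $m$ terms of the sequence $0,g,2g,\ldots$. By \eqref{eq:final}, (F3) and (F4), we have $(G,H)=(\Phi_{B^*},\Phi_{C^*})$ up to weight $5$. The pair on the right is admissible: it is $(t^L,t^M)$ if $g=0$, and otherwise it belongs to the standard critical pair $(A^*,B^*)$.

If $m\le5$, then $C=C^*$ by (F1), and Lemma~\ref{lem:rigid}(a) applies. If $m\ge6$, Lemma~\ref{lem:rigid}(b) applies. So the two pairs agree up to weight $k$. By (F1) we get $B=B^*$, whence $g\ne0$. Lemma~\ref{lem:det} now gives $A=A^*$.
\end{proof}

\begin{lemma}\label{lem:spor}
If $\varepsilon_2\ne0$, then $(A,B)$ is equivalent to the pair \eqref{eq:13}.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:e2} we have $g=0$, $p=13$ and $l=m=4$. By \eqref{eq:final} the series $y$, and hence $G$ and $H$, have no terms of weight $1$, $2$ or $4$. So $f_B$ and $f_C$ are of the form $z^4-hz$. Let $\Gamma=\{1,3,9\}$ be the group of cube roots of unity. After a dilation,
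$$B=\{0\}\cup2\Gamma,\qquad C=\{0\}\cup c\Gamma,\qquad c\in\{1,2,4,8\}.$$
The sums in \eqref{eq:BC} form a $\Gamma$-invariant subset of $U$, and $|U|=6$. For $c=2$, $4$ and $8$ these sums include $\{2,4,7\}$, $\{1,2,4\}$ and $\{2,8,9\}$ respectively. Each of these triples meets three cosets of $\Gamma$, so $c=1$. Then $U=\Gamma\cup2\Gamma$ and $A=\F\setminus(-U)=\{0,1,2,3,5,6,9\}$.
\end{proof}

Lemmas~\ref{lem:mlarge}, \ref{lem:msmall}, \ref{lem:std} and \ref{lem:spor} prove Theorem~\ref{thm:main}.

\medskip
{\bf The degenerate pairs:} It remains to describe the critical pairs with $\min\{l,m\}\le2$, where still $m=p+2-k-l\ge1$. For sets $B,C$ of sizes $l,m$ put
$$T=\{b+c:\ b\in B,\ c\in C,\ 2b+c\ne0\}.$$
If $B$ and $C$ come from a critical pair, then $A$ is disjoint from $-T$. It is the whole complement of $-T$, for otherwise we could add an element to $A$ without enlarging $A\rs B$, contrary to Theorem~\ref{thm:anr}. So $|T|=l+m-2$. Conversely, if $|T|=l+m-2$ and $k>l$, then $A=\F\setminus(-T)$ forms a critical pair with $B$, again by Theorem~\ref{thm:anr}. We therefore only have to say when $|T|=l+m-2$.

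If $\min\{l,m\}=1$, this happens exactly when $2b+c=0$ for some $b\in B$ and $c\in C$. If $\min\{l,m\}=2$, let one of the two sets be $\{u,u+d\}$, and split the other into $\nu$ maximal progressions of difference $d$. Then $|B+C|=l+m-2+\nu$. Exactly $2\nu$ sums have a unique representation, namely $u$ plus the first term, and $u+d$ plus the last term, of each progression. So $|T|=l+m-2$ if and only if exactly $\nu$ of these representations satisfy $2b+c=0$. At most two pairs $(b,c)$ satisfy this equation, so that $\nu\le2$. This completes the list of critical pairs.

\end{document}
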